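# Toric and abelian subvarieties of Grassmannians and flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the image of a complete toric variety or of an abelian variety in the Grassmannian $Gr(k,n)$ has dimension at most $n-1$. As an application, the largest toric subvarieties of the complete flag variety of a classical group of rank $r$ have dimension of order $r\log r$, whatever torus acts on them. The largest image of an abelian variety in that flag variety has dimension exactly $r$.

&nbsp;

An old question about Grassmannians is to decide which varieties can be mapped into them. The variety $Gr(k,n)$ of $k$-dimensional subspaces of $\mathbb C^n$ has dimension $k(n-k)$, but Tango proved (see [14]) that it receives no nonconstant morphism from $\mathbb P^m$ when $m\ge n$. His theorem has been extended to other homogeneous varieties in [11] and [10]. These extensions use that effective cycles of small codimension on the source always meet, which fails already on a product of lines. For a general toric source, a theorem of Occhetta and Wiśniewski (see [12]) shows that the morphism cannot be surjective, unless the Grassmannian is a projective space.

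The toric case has recently become interesting for another reason. The obvious toric subvarieties of $Gr(k,n)$, or of the variety $Fl(n)$ of complete flags, are the orbit closures of the diagonal torus, and they have dimension at most $n-1$. However, Gorsky, Kim and Sherman-Bennett showed in [5] that many Richardson varieties in $Fl(n)$ are toric under larger tori, which do not act on $Fl(n)$. For $n$ a power of two, the Boolean Bruhat intervals found by Ellenberg, Libedinsky, Plaza, Simental and Williamson (see [4]) give examples of dimension $\frac n2\log_2n$. Klein proved in [6] that no Boolean interval does better, and McNeill showed in [8] that there are no such unexpected toric varieties among the positroid varieties of a Grassmannian. These results concern a finite list of subvarieties for each $n$. They leave open how large an arbitrary toric subvariety can be.

We solve this problem exactly for Grassmannians, and up to a factor of two for $Fl(n)$. We prove (see Theorem 2.3) that *the image of any morphism from a complete toric variety, or from an abelian variety, to $Gr(k,n)$ has dimension at most $n-1$*. In particular, no torus of dimension $n$ acts faithfully on any subvariety of $Gr(k,n)$. We deduce (see Theorem 2.5) that *every toric subvariety of $Fl(n)$ has dimension at most $n\log_2n$*, with a similar bound for the other classical groups. No smoothness, equivariance or bound on the degree is assumed. Abelian varieties behave differently: their largest image in a complete flag variety has dimension equal to the rank of the group (see Proposition 2.1).

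Section 1 contains the examples giving the lower bounds. The upper bounds are proved in section 2. For Grassmannians, the method is to estimate simultaneously the union of the subspaces of a family and the union of the subspaces of the dual family. We end with an application to the second coefficient of the Kazhdan–Lusztig $R$-polynomials of the classical Weyl groups (see Proposition 2.6).

We do not determine the leading constant for toric subvarieties of $Fl(n)$, which lies between $\frac12$ and $1$. Klein's theorem makes it natural to ask whether it is $\frac12$.

## 1. Notation and examples

*Notation.* Varieties are complex and irreducible, and may be singular. We write $Fl(k_1,\dots,k_s;n)$ for the variety of flags in $\mathbb C^n$ with members of dimensions $0<k_1<\dots<k_s<n$. The letter $G$ denotes a simply connected semisimple group, $B$ a Borel subgroup and $P$ a proper parabolic subgroup containing $B$.

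A *semiabelian variety* $A$ is a commutative algebraic group which is an extension of an abelian variety by a torus. We write it additively, and identify its tangent spaces with $\operatorname{Lie}A$ by translation. Quotients and closed connected subgroups of $A$ are again semiabelian. There are only countably many such subgroups, because the Lie algebra of each one is spanned by its intersection with the finitely generated group $\ker(\exp:\operatorname{Lie}A\to A)$.

By an *$A$-variety* we mean a complete variety on which $A$ acts with a dense orbit. For a projective variety $Z$, we define
$$\sigma(Z)=\max\dim\varphi(X),$$
where $X$ runs over the $A$-varieties for all semiabelian $A$, and $\varphi:X\to Z$ runs over all morphisms. The group is not required to act on $Z$ or on $\varphi(X)$. We define $\tau(Z)$ in the same way allowing only tori, and $\alpha(Z)$ allowing only abelian varieties. Both are at most $\sigma(Z)$.

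We will also use the sequences given by $b(1)=m(1)=0$ and
$$b(n)=\lfloor n/2\rfloor+b(\lfloor n/2\rfloor)+b(\lceil n/2\rceil),\qquad m(n)=n-1+m(\lfloor n/2\rfloor)+m(\lceil n/2\rceil).$$
Since $n-1\le2\lfloor n/2\rfloor$, we have $m(n)\le2b(n)$. The second recursion is that of merge sort. Its solution is $m(n)=n\lceil\log_2n\rceil-2^{\lceil\log_2n\rceil}+1$, so that
$$n\log_2n-n+1\le m(n)\le n\log_2n .$$

*Remark 1.1.* If a torus $T$ acts faithfully on a projective variety $Y$, the closure of a general orbit is a $T$-variety of dimension $\dim T$. Hence $\dim T\le\tau(Z)$ whenever $Y$ is a subvariety of $Z$, or just admits a finite morphism to $Z$. Thus $\tau(Z)$ bounds the torus actions on all subvarieties of $Z$, toric or not.

**Example 1.2.** The diagonal torus of $PGL_n$ acts faithfully on $Gr(k,n)$, so $\tau(Gr(k,n))\ge n-1$. On the other hand, the vector group $\operatorname{Hom}(\mathbb C^k,\mathbb C^{n-k})$ acts on $Gr(k,n)$ with a dense orbit. So there is no nontrivial bound for arbitrary commutative groups, and this is why we consider only semiabelian ones.

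**Example 1.3.** We construct a toric subvariety $X_n\subset Fl(n)$ of dimension $b(n)$. For $n$ a power of two this is the dimension reached in [4] and [5]. We give a direct description, valid for all $n$.

We require in addition that $X_n$ be stable under the diagonal torus $D_n\subset GL_n$, and that this action commute with that of a torus $T_n$ having a dense orbit in $X_n$. Let $X_1$ be a point. For $n\ge2$, put $k=\lfloor n/2\rfloor$ and $l=n-k$. Write
$$\mathbb C^n=E_1\oplus\dots\oplus E_k\oplus E_0,$$
where $E_1,\dots,E_k$ are coordinate planes and $E_0$ is zero or a coordinate line. The variety $S=\mathbb P(E_1)\times\dots\times\mathbb P(E_k)$ embeds in $Gr(k,n)$ by sending $(\ell_1,\dots,\ell_k)$ to $\Lambda=\bigoplus\ell_i$. Both $\Lambda$ and $\mathbb C^n/\Lambda=\bigoplus(E_i/\ell_i)\oplus E_0$ are then decomposed into lines. The choices of a nonzero vector in each of these lines form a principal $(D_k\times D_l)$-bundle $\mathcal P\to S$.

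The flags whose $k$-th member lies in $S$ form the bundle associated with $\mathcal P$ with fiber $Fl(k)\times Fl(l)$. Inside it we take
$$X_n=\mathcal P\times^{D_k\times D_l}(X_k\times X_l).$$
The torus $T_n=D_n\times T_k\times T_l$ acts on $X_n$, the first factor through $\mathcal P$ and the other two on the fibers. The action of $D_n$ is the one induced from $Fl(n)$. Since $D_n$ has a dense orbit in $S$, the torus $T_n$ has a dense orbit in $X_n$. Finally, $\dim X_n=k+b(k)+b(l)=b(n)$.

**Example 1.4.** If $G$ has rank $r$, there is a finite morphism $(\mathbb P^1)^r\to G/B$. Composing it with double covers of the factors by elliptic curves, we get $\alpha(G/B)\ge r$.

To see this, take $P$ maximal, so that $P/B$ is the complete flag variety of the adjoint group $L=P/\operatorname{rad}(P)$, of rank $r-1$. By induction, it suffices to find a nonconstant map $\mathbb P^1\to G/P$ over which the fibration $G/B\to G/P$ becomes a product. For $Fl(n)$ one can take a rational normal curve of hyperplanes, on which the universal hyperplane is $\mathcal O_{\mathbb P^1}(-1)^{\oplus(n-1)}$.

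In general we use a standard deformation argument. Choose a cocharacter of the center of a Levi subgroup of $P$ with positive weights on $\mathfrak g/\mathfrak p$. It associates with $\mathcal O_{\mathbb P^1}(1)$ a $P$-bundle with two properties: the induced $L$-bundle is trivial, and the associated bundle with fiber $\mathfrak g/\mathfrak p$ is ample. These are open conditions, so they define a nonempty open substack of the stack of $P$-bundles on $\mathbb P^1$. On this substack the morphism to the stack of $G$-bundles is smooth, because the bundle with fiber $\mathfrak g/\mathfrak p$ has no $H^1$. Its image is therefore open. Since $G$ is simply connected, the trivial bundle is dense among $G$-bundles on $\mathbb P^1$, and so it lies in this image.

We obtain a reduction to $P$ of the trivial $G$-bundle, that is, a map $\mathbb P^1\to G/P$. It is nonconstant by the second property, and the first one says that the pullback of $G/B$ is $\mathbb P^1\times P/B$.

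## 2. Bounds for the dimension

We start with abelian varieties in a complete flag variety, where one relation in cohomology is enough. This relation was used in [1] and [7] to exclude morphisms from certain homogeneous varieties. We combine it with the argument used by Moore for flat bilinear forms (see [9]).

**Proposition 2.1.** *If $G$ has rank $r$, then $\alpha(G/B)=r$.*

*Proof.* By Example 1.4, we only have to show that $g=\dim\varphi(A)$ is at most $r$ for any morphism $\varphi:A\to G/B$ from an abelian variety.

Let $x_1,\dots,x_r$ be a basis of $H^2(G/B,\mathbb R)$, orthonormal for a scalar product invariant under the Weyl group. Borel's presentation of the cohomology ring gives $\sum x_i^2=0$. The class $\varphi^*x_i$ is represented by a translation invariant real $(1,1)$-form, that is, by a Hermitian form $h_i$ on $\operatorname{Lie}A$. Put
$$\beta(u,v)=(h_1(u,v),\dots,h_r(u,v))\in\mathbb C^r,$$
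which is linear in $u$ and antilinear in $v$, and let $\langle\ ,\ \rangle$ be the standard bilinear form on $\mathbb C^r$. An exact invariant form is zero, so the relation above becomes
$$\langle\beta(u,v),\beta(u',v')\rangle=\langle\beta(u,v'),\beta(u',v)\rangle.\tag{1}$$
The pullback of an ample class corresponds to a real linear combination $h$ of the $h_i$, which is semipositive of rank $g$. We restrict everything to a $g$-dimensional subspace of $\operatorname{Lie}A$ on which $h$ is positive definite.

Assume $g>r$. Choose $v$ such that $\beta(\cdot,v)$ has the largest possible rank, and take $u\ne0$ with $\beta(u,v)=0$. Then $\beta(u,u)$ lies in the image of $\beta(\cdot,v)$, since otherwise $\beta(\cdot,v+tu)$ would have larger rank for small real $t\neq0$. Write $\beta(u,u)=\beta(u',v)$. By (1),
$$\langle\beta(u,u),\beta(u,u)\rangle=\langle\beta(u,u),\beta(u',v)\rangle=\langle\beta(u,v),\beta(u',u)\rangle=0.$$
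The vector $\beta(u,u)$ is real, so it vanishes. This contradicts $h(u,u)>0$. $\square$

For Grassmannians we will use two Schubert conditions: containing a given vector, and lying in a hyperplane that does not contain that vector. They are incompatible. On a source such as $\mathbb P^m$ this gives Tango's bound at once, and disjoint pairs of this kind are also the basis of [11] and [10]. On an $A$-variety, disjoint subvarieties can both have large dimension. The next lemma says that this is always explained by a quotient of $A$. For abelian varieties, statements of this type go back to Ran and Debarre (see [13] and [3]). We include a proof for the semiabelian case.

**Lemma 2.2.** *Let $V,W$ be subvarieties of a semiabelian variety $A$ such that $V-W$ is not dense in $A$. Then there is a closed connected subgroup $H\ne A$ such that the projection $\pi:A\to A/H$ satisfies*
$$\dim\pi(V)+\dim\pi(W)<\dim A/H.$$

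*Proof.* Let $Z$ be the closure of $V-W$, and let $H$ be the identity component of its stabilizer. Then $H\neq A$, and $\pi(Z)$ is a proper closed subvariety of $A/H$ with finite stabilizer. Replacing $A$ by $A/H$, and $V,W$ by the closures of their images, we can assume $H=0$. It is then enough to prove that $\dim Z=\dim V+\dim W$.

Suppose not. Let $\Omega\subset V_{\rm reg}\times W_{\rm reg}$ be the dense open set that the difference map $\delta$ sends into $Z_{\rm reg}$. For $z\in\delta(\Omega)$, take an irreducible component of $\delta^{-1}(z)\cap\Omega$ and let $F\subset V_{\rm reg}$ be its projection. Then $\dim F>0$, and differentiating $\delta$ gives
$$T_vV\subset T_zZ\qquad\text{for all }v\in F.$$
The subgroup $C$ generated by $F-F$ is closed, connected and of positive dimension. For $j$ large, the map
$$F^{2j}\to C,\qquad (v_1,\dots,v_{2j})\mapsto\sum_{i=1}^j(v_i-v_{j+i})$$
is dominant. By generic smoothness, $\operatorname{Lie}C$ is a sum of tangent spaces to $F$. Hence $\operatorname{Lie}C\subset T_zZ$.

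Thus the dense constructible set $\delta(\Omega)$ is covered by the closed subsets
$$\{z\in Z_{\rm reg}\mid \operatorname{Lie}C\subset T_zZ\}$$
of $Z_{\rm reg}$, where $C$ runs over the nonzero closed connected subgroups of $A$. There are countably many of them, so for some $C$ this subset is the whole of $Z_{\rm reg}$. The sum map $C\times Z\to A$ then has generic rank $\dim Z$, whence $C+Z=Z$. This contradicts the finiteness of the stabilizer. $\square$

**Theorem 2.3.** *Let $X$ be an $A$-variety and let $\varphi:X\to Gr(k,n)$, $x\mapsto\Lambda_x$, be a nonconstant morphism. Let $U\subset\mathbb C^n$ be the union of the subspaces $\Lambda_x$, and $U^*\subset(\mathbb C^n)^*$ the union of their annihilators $\Lambda_x^\perp$. Then*
$$\dim U+\dim U^*\ge n+1+\dim\varphi(X).$$
*In particular $\dim\varphi(X)\le n-1$, and $\tau(Gr(k,n))=\sigma(Gr(k,n))=n-1$.*

*Proof.* The last sentence follows from the inequality and Example 1.2, since $U$ and $U^*$ have dimension at most $n$.

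Fix $x_0$ in the dense orbit, and for $a\in A$ write $f(a)=\Lambda_a=\varphi(a\cdot x_0)$. The differential of $f$ is a linear map
$$df_a:\operatorname{Lie}A\to\operatorname{Hom}(\Lambda_a,\mathbb C^n/\Lambda_a).$$
Consider the incidence varieties
$$I=\{(a,p)\mid p\in\Lambda_a\},\qquad I^*=\{(a,\eta)\mid\eta\in\Lambda_a^\perp\}.$$
They are vector bundles over $A$, hence smooth and irreducible. With each closed connected subgroup $H\subset A$ we associate three numbers, which are ranks of linear maps defined on $\operatorname{Lie}H$:

- $g(H)$ is the maximal rank of $\xi\mapsto df_a(\xi)$, for $a\in A$;
- $e(H)$ is the maximal rank of $\xi\mapsto df_a(\xi)(p)$, for $(a,p)\in I$;
- $e^*(H)$ is the maximal rank of $\xi\mapsto\eta\circ df_a(\xi)$, for $(a,\eta)\in I^*$.

The projections $I\to\mathbb C^n$ and $I^*\to(\mathbb C^n)^*$ have dense images in $U$ and $U^*$. By generic smoothness,
$$\dim\varphi(X)=g(A),\qquad\dim U=k+e(A),\qquad\dim U^*=n-k+e^*(A).$$
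So we must prove that
$$e(A)+e^*(A)\ge g(A)+1.\tag{2}$$
We use induction on $\dim A$. There is nothing to prove if $A=0$, since then $\varphi$ cannot be nonconstant.

Choose $(a,p)\in I$ and $(a',\eta)\in I^*$ at which $e(H)$ and $e^*(H)$ are attained for every $H$, and such that $\eta(p)\ne0$. This is possible because we are imposing countably many nonempty open conditions on $I\times I^*$. The last one is nonempty because $f$ is not constant.

The map $I\to\mathbb C^n$ has constant rank near $(a,p)$. Hence the set $\{c\in A\mid p\in\Lambda_c\}$ is smooth at $a$, with tangent space
$$K=\{\xi\in\operatorname{Lie}A\mid df_a(\xi)(p)=0\}.$$
Let $V$ be its irreducible component through $a$. In the same way, the set $\{c\in A\mid\eta\in\Lambda_c^\perp\}$ is smooth at $a'$, with tangent space $\{\xi\mid\eta\circ df_{a'}(\xi)=0\}$. Let $W$ be its component through $a'$.

The closed sets
$$X_p=\{x\in X\mid p\in\Lambda_x\},\qquad X_\eta=\{x\in X\mid\Lambda_x\subset\ker\eta\}$$
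are disjoint, because $\eta(p)\neq0$. Since $X$ is complete, the set of $t\in A$ such that $t\cdot X_\eta$ meets $X_p$ is closed. It contains $V-W$ and does not contain $0$. Therefore $V-W$ is not dense, and Lemma 2.2 provides a subgroup $H\ne A$. Put $q=\dim A/H$.

The dimension of $\pi(V)$ is at least the rank of $d\pi$ on $T_aV=K$. By the choice of $(a,p)$, this gives
$$\dim\pi(V)\ge\dim K-\dim(K\cap\operatorname{Lie}H)=q-e(A)+e(H).$$
Similarly, $\dim\pi(W)\ge q-e^*(A)+e^*(H)$. The sum of these two dimensions is at most $q-1$, so
$$e(A)+e^*(A)\ge q+1+e(H)+e^*(H).\tag{3}$$

Now take $c\in A$ at which $g(H)$ is attained, and let $X'$ be the closure of the $H$-orbit of $c\cdot x_0$. It is an $H$-variety with $\dim\varphi(X')=g(H)$. Its numbers $e$ and $e^*$ are maxima taken over the coset $c+H$ only, so they are at most $e(H)$ and $e^*(H)$. It follows that
$$e(H)+e^*(H)\ge g(H),$$
by the induction hypothesis if $g(H)>0$, and trivially otherwise. Finally, $g(A)\le q+g(H)$, because $\operatorname{Lie}H$ has codimension $q$ in $\operatorname{Lie}A$. Substituting these two inequalities in (3) gives (2). $\square$

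*Remark.* By Remark 1.1, a projective variety with a faithful action of an $n$-dimensional torus has no finite morphism to any $Gr(k,n)$. A nonconstant morphism from a Grassmannian is finite. So the theorem contains that of Tango, and also the result of [11] that every morphism $Gr(l,m)\to Gr(k,n)$ with $m>n$ is constant.

To pass to flag varieties we need to control $\sigma$ in a fibration. The proof is the usual rigidity argument behind Blanchard's lemma.

**Lemma 2.4.** *Let $\theta:Z\to Z'$ be a morphism of projective varieties, and assume $\sigma(F)\le c$ for every irreducible component $F$ of every fiber. Then $\sigma(Z)\le\sigma(Z')+c$. In particular, $\sigma(Z_1\times Z_2)\le\sigma(Z_1)+\sigma(Z_2)$.*

*Proof.* Let $\varphi:X\to Z$ be a morphism from an $A$-variety with dense orbit $A\cdot x_0$, and put $\psi=\theta\circ\varphi$. A curve in $X$ is contracted by $\psi$ if and only if the pullback of an ample line bundle has degree zero on it. Since $A$ is connected, this condition is invariant under $A$. A connected closed subset of $X$ is contracted if and only if all the curves in it are. Hence $A$ permutes the connected components of the fibers of $\psi$.

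Let $H'$ be the stabilizer of the component through $x_0$, and let $H$ be its identity component. Two points $a\cdot x_0$ and $a'\cdot x_0$ lie in the same component if and only if $a-a'\in H'$. So each fiber of $\psi$ meets $A\cdot x_0$ in finitely many $H$-orbits. The closure of such an orbit is an $H$-variety that $\varphi$ maps into a fiber of $\theta$, and its image thus has dimension at most $c$. Therefore all fibers of $\varphi(A\cdot x_0)\to Z'$ have dimension at most $c$, and
$$\dim\varphi(X)\le\dim\psi(X)+c\le\sigma(Z')+c.\qquad\square$$

**Theorem 2.5.** *The following bounds hold.*

a) *For complete flags,*
$$\tfrac12m(n)\le b(n)\le\tau(Fl(n))\le\sigma(Fl(n))\le m(n)\le n\log_2n.$$

b) *For flags with $s$ members,*
$$\sigma(Fl(k_1,\dots,k_s;n))\le(n-1)\lceil\log_2(s+1)\rceil.$$

c) *Let $G$ be of type $B_r$, $C_r$ or $D_r$, and let $\rho$ be the Picard number of $G/P$. Then*
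$$\sigma(G/P)\le2r+(r-1)\lceil\log_2\rho\rceil,\qquad b(r)\le\tau(G/B)\le\sigma(G/B)\le2r+m(r).$$

*The lower bounds $b(n)$ and $b(r)$ are dimensions of toric subvarieties.*

*Proof.* The lower bound in a) is Example 1.3. For the upper bound, take $k=\lfloor n/2\rfloor$. The fibers of $Fl(n)\to Gr(k,n)$ are isomorphic to $Fl(k)\times Fl(n-k)$. By Theorem 2.3 and Lemma 2.4,
$$\sigma(Fl(n))\le n-1+\sigma(Fl(k))+\sigma(Fl(n-k)),$$
which is the recursion defining $m(n)$.

For b), we show by induction on $j$ that $\sigma\le(n-1)j$ whenever $s\le2^j-1$. This is clear for $s=0$, when the flag variety is a point. Otherwise, choose a member of the flag, say of dimension $k$, with at most $2^{j-1}-1$ members on each side, and project to $Gr(k,n)$. Each fiber is the product of a variety of flags in $\mathbb C^k$ and a variety of flags in $\mathbb C^{n-k}$, and the induction hypothesis applies to both. So
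$$\sigma\le(n-1)+(k-1)(j-1)+(n-k-1)(j-1)\le(n-1)j.$$

In c), the variety $G/P$ is a connected component of a variety of isotropic flags in $\mathbb C^N$, with $N\le2r+1$. The members have dimensions $k_1<\dots<k_s\le r$, with $s\le\rho$. (In type $D_r$, the two spin nodes taken together correspond to one isotropic subspace of dimension $r-1$.) We project to $Gr(k_s,N)$, for which $\sigma\le2r$. The nonempty fibers are isomorphic to $Fl(k_1,\dots,k_{s-1};k_s)$, so the first bound follows from b) and Lemma 2.4.

Finally, in all three types $G/B$ maps to $Gr(r,N)$ with nonempty fibers isomorphic to $Fl(r)$. This gives the upper bound for $G/B$ by a), and the lower bound by taking the variety $X_r$ of Example 1.3 inside a fiber. $\square$

*Remark.* The logarithm in b) is also necessary. Let $n$ be a power of two, and let $k_1,\dots,k_s$ be the $2^j-1$ multiples of $n/2^j$ strictly between $0$ and $n$. By its inductive construction, $X_n$ has an image of dimension $jn/2$ in this flag variety, while b) gives the bound $j(n-1)$.

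We finish with the application to Bruhat intervals. For $v\le w$ in the Weyl group of $G$, put $\ell=\ell(w)-\ell(v)$. The *$d$-invariant* $d_{v,w}$ is defined by the Kazhdan–Lusztig $R$-polynomial
$$R_{v,w}(q)=q^\ell-d_{v,w}\,q^{\ell-1}+\cdots.$$
It is the number of frozen variables in the cluster structure of the open Richardson variety, and the study of its maximum for symmetric groups was the origin of [4]. We use two known results.

- A torus of dimension $d_{v,w}$ acts faithfully on the open Richardson variety of $(v,w)$, and this action extends to the closed Richardson variety in $G/B$. The extension is due to Bossinger, Gorsky and Simental (see [2], §6 and Theorem 6.2).
- The symmetric group on $2^j$ letters contains a Boolean interval with $d$-invariant $j2^{j-1}$ (see [4]).

**Proposition 2.6.** *In a Weyl group of type $B_r$, $C_r$ or $D_r$, every Bruhat interval satisfies*
$$d_{v,w}\le2r+m(r)\le r\log_2r+2r.$$
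*In type $A_r$ one has $d_{v,w}\le m(r+1)$. In each of the four series, the maximal $d$-invariant has order $r\log r$.*

*Proof.* The first result quoted above and Remark 1.1 give $d_{v,w}\le\tau(G/B)$. The upper bounds then follow from Theorem 2.5.

Each of these Weyl groups has a standard parabolic subgroup isomorphic to the symmetric group on $2^j$ letters, with $j=\lfloor\log_2r\rfloor$. The $R$-polynomials of a standard parabolic subgroup agree with those of the whole group. Hence the second result gives an interval with $d$-invariant $j2^{j-1}\ge\frac r4\lfloor\log_2r\rfloor$. $\square$

## References

1. S. Bakshi and A. J. Parameswaran, Morphisms from projective spaces to flags of minimal parabolic subgroups, arXiv:2308.00286.

2. L. Bossinger, M. Gorsky and J. Simental, Torus actions on compactified braid varieties and polytopality of subword complexes, arXiv:2609.12414.

3. O. Debarre, Fulton–Hansen and Barth–Lefschetz theorems for subvarieties of abelian varieties, *J. Reine Angew. Math.* **467** (1995), 187–197.

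4. J. Ellenberg, N. Libedinsky, D. Plaza, J. Simental and G. Williamson, Bruhat intervals that are large hypercubes, arXiv:2601.01235.

5. E. Gorsky, S. Kim and M. Sherman-Bennett, Unexpected toric Richardson varieties, arXiv:2603.29260.

6. F. Klein, The dyadic Bruhat hypercubes are optimal, arXiv:2612.04841.

7. S. Kumar, Nonexistence of regular maps between homogeneous projective varieties, arXiv:2307.07018.

8. A. McNeill, There are no unexpected toric positroid varieties, arXiv:2610.35914.

9. J. D. Moore, Submanifolds of constant positive curvature I, *Duke Math. J.* **44** (1977), 449–484.

10. R. Muñoz, G. Occhetta and L. E. Solá Conde, Maximal disjoint Schubert cycles in rational homogeneous varieties, arXiv:2211.08216.

11. A. Naldi and G. Occhetta, Morphisms between Grassmannians, arXiv:2202.11411.

12. G. Occhetta and J. A. Wiśniewski, On Euler–Jaczewski sequence and Remmert–Van de Ven problem for toric varieties, *Math. Z.* **241** (2002), 35–44.

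13. Z. Ran, On subvarieties of abelian varieties, *Invent. Math.* **62** (1981), 459–479.

14. H. Tango, On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$, *J. Math. Kyoto Univ.* **14** (1974), 415–460.
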